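\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\LK}{\ensuremath{\mathbf{LK}}}
\newcommand{\LKe}{\ensuremath{\mathbf{LK}^{=}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\dual}[1]{\overline{#1}}
\newcommand{\impl}{\rightarrow}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\fm}{\mathsf{m}}
\newcommand{\fe}{\mathsf{e}}
\newcommand{\fp}{\mathsf{p}}
\newcommand{\hd}{\mathsf{hd}}
\newcommand{\tl}{\mathsf{tl}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\drop}{\mathsf{drop}}
\newcommand{\sel}{\mathsf{sel}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\at}{\mathsf{at}}
\newcommand{\chk}{\mathsf{chk}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\rect}{\mathsf{rect}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
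\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Lines and Symbols in Proofs with Equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A first-order proof can be measured by its number of lines or by its number of
symbols. Kraj\'\i\v{c}ek and Pudl\'ak asked whether a sentence with a proof of
$k$ lines always has a proof whose size is elementary in $k$ and in the size of
the sentence.\\
In this paper we answer the question negatively for first-order logic with
equality, formalized with the Leibniz schema. There are sentences of size $O(n)$,
with one binary function symbol and one constant, that have proofs of $O(n)$
lines, while the size of every proof exceeds a tower of $n$ exponentials. Our
sentences are equational, and for all equational sentences we prove a matching
upper bound. Its proof is based on representing a proof with cuts by its
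expansions. For calculi without the Leibniz schema the question remains open.
\end{abstract}

\section{Introduction}

The number of lines and the number of symbols are the two basic measures of a
formal proof. In first-order logic the first does not obviously control the
second, because a single quantifier inference may introduce a term of any size.

Herbrand's theorem nevertheless connects them. Kraj\'\i\v{c}ek and
Pudl\'ak~\cite{KP88} showed that a sentence $F$ with a proof of $k$ lines in the
sequent calculus {\LK} has a proof whose size is primitive recursive in $k$ and
$|F|$: one eliminates the cuts and recomputes the terms by unification. The bound
is a tower of exponentials. Its height comes from cut-elimination, although the
small proof we are looking for may contain cuts. They therefore asked whether
there is an \emph{elementary} bound, that is, a tower of fixed height,
see~\cite{KP88,CK93,Pud98}.

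The number of lines depends on the treatment of equality. In the calculus
of~\cite{KP88}, equality can be added by finitely many axioms. Hilbert systems,
natural deduction and sequent calculi with equality commonly have instead the
\emph{Leibniz schema} $s=t\impl(A(s)\impl A(t))$, or the corresponding rule.
Yukami~\cite{Yuk84} showed that the schema can save an unbounded number of lines,
see also~\cite{BP93}. There are thus two versions of the question.

In this paper we settle the version with the Leibniz schema: \emph{there is no
elementary bound}. We construct sentences of size $O(n)$ that have proofs of
$O(n)$ lines, but no proof of size at most $2_n$, a tower of $n$ twos
(Theorem~\ref{thm:lower}). The lower bound holds against proofs with arbitrary
cuts, and such sentences can be constructed against any sound proof system whose
proofs are checkable in elementary time. Our sentences say that an equation is
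solvable in every model of finitely many identities. For all sentences of this
kind we show that a tower of height $O(k)$ suffices (Theorem~\ref{thm:upper}), so
that the optimal height is $\Theta(k)$. We do not decide the version without the
schema, which is the one for the calculus of~\cite{KP88}.

Three earlier results come closest. Statman~\cite{Sta79} and Orevkov~\cite{Ore82}
prove non-elementary lower bounds, but for cut-free proofs. Buss~\cite{Bus91}
shows that provability with $k$ lines in {\LK} is undecidable. Hence the smallest
proof \emph{with $k$ lines} has no computable size bound, but a proof with more
lines may still be small. Hrube\v{s}~\cite{Hru07} refutes Kreisel's conjecture for
some extensions of Peano arithmetic, by proofs with few lines and very large
terms. His theories have the induction schema, which logic does not provide.

Our upper bound uses the work of Aschieri, Hetzl and Weller~\cite{AHW19}, who
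extend Miller's expansion trees~\cite{Mil87} to proofs with cuts. In their
formalism a proof consists only of its quantifier instances, called expansions,
including those of the cut formulas. All remaining reasoning is absorbed in one
validity condition and one acyclicity condition. The main steps of the paper are as follows.

\medskip
\emph{Counting Expansions.} One would expect that a sequent calculus proof must
pay for the validity condition. We show that, given two fixed identities,
equational validity can be proved in a number of lines linear in the number of
instances, however long the rewriting that verifies it. This generalizes Yukami's
trick. To save lines it is then enough to save expansions.

\medskip
\emph{Tables in Cut Formulas.} The main new construction writes a whole
computation into a cut formula. The table is arranged so that a bounded number of
expansions moves a pointer in all of its entries at once. Nested cuts then move
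the pointer $2_n$ times at the price of $O(n)$ lines. The table does not occur in
the sentence being proved.

\medskip
\emph{Cut-Reduction with Equality.} With the Leibniz schema, the unification step
of~\cite{KP88} becomes simultaneous rigid $E$-unification, which is
undecidable~\cite{DV96}. For the upper bound we run the quantifier step
of~\cite{AHW19} modulo equality. For an equational sentence this leaves a single
rigid equation, which has small solutions~\cite{GNPS90}.

\subsection{Plan of the Paper}
In Section~\ref{sec:proofs}, we fix the calculus and prove two lemmas that produce
proofs with few lines. In Section~\ref{sec:tilings}, we translate tilings into
proofs and back, and derive the lower bound. In Section~\ref{sec:cutelim}, we
prove the upper bound by cut-elimination on expansions.

\section{Proofs with Equality}\label{sec:proofs}

We work in classical first-order logic with equality. Formulas are in negation
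normal form and are identified up to renaming of bound variables. The dual of $A$
is $\dual{A}$, and $A\impl B$ stands for $\dual{A}\lor B$. The \emph{size}
$|\cdot|$ of a formula or proof is its length as a string over a fixed finite
alphabet. We put $2_0(x)=x$, $2_{n+1}(x)=2^{2_n(x)}$ and $2_n=2_n(1)$.

\begin{definition}[The Calculus \LKe]
Sequents are finite sets of formulas, read disjunctively. The initial sequents are
\[
\Gamma,A,\dual{A}\qquad\quad \Gamma,t=t\qquad\quad
\Gamma,s\neq t,\dual{P}[s/x],P[t/x]
\]
for any formula $A$ and any atom $P$. The rules are
\[
\frac{\Gamma,A[\alpha/x]}{\Gamma,\forall x\,A}\qquad
\frac{\Gamma,A[t/x]}{\Gamma,\exists x\,A}\qquad
\frac{\Gamma,A\quad\Gamma,B}{\Gamma,A\land B}\qquad
\frac{\Gamma,A,B}{\Gamma,A\lor B}\qquad
\frac{\Gamma,A\quad\Gamma,\dual{A}}{\Gamma}
\]
where the eigenvariable $\alpha$ is not free in the conclusion. Proofs are trees,
and their nodes are called \emph{lines}.
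\end{definition}

Weakening costs no lines. We say that $A$ is proved \emph{from} some hypotheses if
their duals are kept in the context $\Gamma$. The usual Hilbert and natural
deduction calculi with the Leibniz schema simulate {\LKe} with a polynomial
increase in lines, so the failure of an elementary bound carries over to them.

\begin{definition}[Equational Sentences]
A sentence is \emph{equational} if it is a disjunction of sentences
$\exists\bar{x}\,L$, where each $L$ is an equation or a negated equation.
\end{definition}

If $E$ is a finite set of equations, a proof \emph{from $E$} is a proof from their
universal closures. We write $E\impl A$ for the disjunction of $A$ with the duals
of these closures. Thus a sentence $E\impl\exists\bar{x}\,s=t$ is equational.

\begin{definition}[Rigid Consequence]
For a set $H$ of equations, $H\vdash s=t$ means that $s$ can be turned into $t$ by
finitely many steps, each of which replaces an occurrence of one side of an
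equation of $H$ by its other side. The variables of $H$ are not instantiated.
\end{definition}

Rigid consequence is the validity condition for expansions of equations. The next
lemma says that its cost depends only on the number of equations.

\begin{lemma}[Cost of Validity]\label{lem:validity}
Let $E$ be a finite set of equations containing
\begin{equation}\label{eq:m}
\fm(x,x,y)=y,\qquad \fm(\fm(x,y,z),z,y)=x.
\end{equation}
Suppose that $H\cup H'\vdash s=t$, where $H'$ consists of instances of equations
of $E$ and $H\cup H'$ has $h$ elements. Then $s=t$ has a proof from $E$ and $H$
with $O(h+1)$ lines. The constant depends only on $E$.
\end{lemma}
\begin{proof}
Each instance of $E$, each use of symmetry or transitivity, and each inference of
$u=v[r/z]$ from $u=v[l/z]$ and $l=r$ costs a constant number of lines. Let
$l_1=r_1,\ldots,l_{2h}=r_{2h}$ be the given equations and their reverses, and let
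$s=s_0,\ldots,s_L=t$ be a sequence of replacements. We may assume $L\geq1$. For a
list of terms put
\[
\Sigma(u_1,\ldots,u_p)=\fm(u_1,t,\fm(u_2,t,\ldots\fm(u_p,t,t)\ldots)),
\qquad\Sigma()=t.
\]
Take fresh variables $z_1,\ldots,z_{2h}$. If the step from $s_i$ to $s_{i+1}$
replaces an occurrence of $l_j$ by $r_j$, let $u_i$ be $s_i$ with $z_j$ in that
position. Let $U=\Sigma(u_0,\ldots,u_{L-1})$. Changing one variable at a time,
$2h$ uses of the Leibniz schema prove $U[\bar{l}/\bar{z}]=U[\bar{r}/\bar{z}]$,
which is the equation
\[
\Sigma(s_0,\ldots,s_{L-1})=\Sigma(s_1,\ldots,s_{L-1},t).
\]
Put $B=\Sigma(s_1,\ldots,s_{L-1})$. The left side is $\fm(s,t,B)$, and the right
side becomes $B$ by the instance $\fm(t,t,t)=t$. So $\fm(s,t,B)=B$, and two more
instances of~\eqref{eq:m} give
$s=\fm(\fm(s,t,B),B,t)=\fm(B,B,t)=t$.
\end{proof}

The second lemma is the standard shortening of inductive formulas, which goes back
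to Gentzen and Solovay, see~\cite{Pud98}. For a formula $A(x)$, possibly with
parameters, let $\Ind(A)$ be
\[
A(0)\ \land\ \forall x\,(A(x)\impl A(Sx))\ \land\
\forall x\forall x'\,(x=x'\land A(x)\impl A(x')).
\]
Define the terms $T_0=S0$ and $T_{n+1}=\fe(T_n,0)$.

\begin{lemma}[Long Induction]\label{lem:induction}
Let $E$ be a finite set of equations containing
\begin{equation}\label{eq:e}
\fe(0,y)=Sy,\qquad \fe(Sx,y)=\fe(x,\fe(x,y)).
\end{equation}
For every formula $A$, there is a proof of $A(T_n)$ from $E$ and $\Ind(A)$ with
$O(n+1)$ lines. The constant does not depend on $A$.
\end{lemma}
\begin{proof}
By induction on $n$, for all $A$ at once. The case $n=0$ is immediate. For the
step let $A'(x)$ be $\forall y\,(A(y)\impl A(\fe(x,y)))$. Then $\Ind(A)$ implies
$\Ind(A')$: the first conjunct follows from the first equation, the second from
the second equation and two uses of $A'(x)$, and the third from
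$x=x'\impl\fe(x,y)=\fe(x',y)$. Equal terms are exchanged in $A$ by the third
conjunct of $\Ind(A)$, so this takes a fixed number of lines. One use of the
induction hypothesis gives $A'(T_n)$, and its instance $y=0$ gives $A(T_{n+1})$.
\end{proof}

\section{Tilings and Sequent Calculus}\label{sec:tilings}

In this section we associate with a tiling problem an equational sentence of small
size. The sentence is valid only if a very large square can be tiled. If there is
a suitable tiling of the quadrant, it has a proof with few lines.

\begin{definition}[Tilings]
A \emph{tile system} consists of a finite non-empty set $Q$ of tiles and a
relation $R\subseteq Q^3$. A map $\tau:\Nat^2\to Q$ has \emph{seed}
$w=w_1\ldots w_l\in Q^*$ if $\tau(i-1,0)=w_i$ for $1\leq i\leq l$. It is an
\emph{$M$-tiling} if
\[
(\tau(i,j),\tau(i+1,j),\tau(i,j+1))\in R\qquad\mbox{for all }i,j<M.
\]
It is a \emph{stable tiling} if it is an $M$-tiling for every $M$ and there is an
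$N$ with $\tau(i,j)=\tau(\min(i,N),\min(j,N))$ for all $i,j$.
\end{definition}

We use the familiar encoding of computations by tilings, cf.~\cite{Buc62}. Our
Turing machines are deterministic, have one tape infinite to the right, and take
binary inputs.

\begin{lemma}\label{lem:machines}
From a Turing machine one can compute a tile system, and from an input $x$ a seed
$\hat{x}$ of length $|x|+1$, both in polynomial time, such that:
\begin{enumerate}
\item If the machine accepts $x$, there is a stable tiling with seed $\hat{x}$.
\item If it rejects $x$ in $t$ steps and $M>3t$, there is no $M$-tiling with seed
$\hat{x}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c_i^j$ be the content of cell $i$ at time $j$, including the state if the
head is there. Put $c_{-1}^j=\#$ and let halting configurations repeat. A tile is
a triple of contents together with a bit. The intended tile at $(i,j)$ has the
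triple $(c_{i-1}^j,c_i^j,c_{i+1}^j)$, and its bit is $1$ iff $j=0$. The seed
consists of the first $|x|+1$ intended tiles of row $0$.

The relation $R(a,b,c)$ requires the following. The triples of $a$ and $b$ overlap
correctly and their bits agree. If this bit is $1$ and $a$ ends with a blank, so
does $b$. The bit of $c$ is $0$, and its middle entry is the one computed from the
triple of $a$. If $a$ begins with $\#$, so does $c$. Finally, $a$ does not contain
the rejecting state.

An accepting run gives a stable tiling. In an $M$-tiling with seed $\hat{x}$,
induction on $j$ shows that the tile at $(i,j)$ is the intended one whenever
$i+2j\leq M$. A rejecting state at time $t$ appears at some $(i,t)$ with
$i\leq t$, which is impossible if $M>3t$.
\end{proof}

Fix a tile system $(Q,R)$. We take the tiles as constants, and write $x:y$ for a
binary function symbol that associates to the right. We abbreviate
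\begin{align*}
\at(v,x,y)&=\hd(\drop(x,\hd(\drop(y,v)))),\\
\chk(v,x,y)&=\ok(\at(v,x,y),\at(v,Sx,y),\at(v,x,Sy)).
\end{align*}
One should think of $v$ as a stream of rows, and of $\at(v,x,y)$ as entry $x$ of
row $y$.

\begin{definition}[Tiling Sentences]
The set $E$ consists of~\eqref{eq:m}, \eqref{eq:e} and the equations
\begin{gather*}
\hd(x:y)=x,\qquad \tl(x:y)=y,\qquad x:\rep(x)=\rep(x),\\
\drop(0,v)=v,\qquad \drop(Sx,v)=\tl(\drop(x,v)),\\
\drop(x,\rep(y))=\rep(y),\\
\fp 0=\omega,\qquad \fp Sx=x,\qquad \fp\omega=\omega,\\
\sel(0,y,z)=y,\qquad \sel(Sx,y,z)=z,\qquad \sel(\omega,y,z)=z,\\
\ok(a,b,c)=0\ \mbox{ for }(a,b,c)\in R,\qquad 0+0=0,\\
\row(v,0,y)=0,\qquad \row(v,Sx,y)=\chk(v,x,y)+\row(v,x,y),\\
\rect(v,x,0)=0,\qquad \rect(v,x,Sy)=\row(v,x,y)+\rect(v,x,y).
\end{gather*}
For a seed $w=w_1\ldots w_l$ and $n\geq 1$, the sentence $F_{w,n}$ is
\[
E\ \impl\ \exists u\exists u'\ \rect((w_1:\cdots:w_l:u):u',\,T_n,\,T_n)=0.
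\]
\end{definition}

For a fixed tile system, $F_{w,n}$ has size $O(l+n)$.

\subsection{From Tilings to Sequent Calculus}

Let $\tau$ be a stable tiling with seed $w$, and choose $N>l$ as in the definition
of stability. We have no control over $N$. In this subsection \emph{bounded} means
bounded by a constant that depends only on the tile system, and all proofs are
from $E$.

We use two observations throughout. By Lemma~\ref{lem:validity}, a rigid
consequence of boundedly many hypotheses and instances of $E$ has a proof with
boundedly many lines. Moreover, if $A$ has boundedly many connectives and
quantifiers, then so has the third conjunct of $\Ind(A)$, whatever the terms in
$A$ are.

Call a sequence $a=(a_i)_{i\in\Nat}$ of terms \emph{stable} if $a_i$ is the term
$a_N$ for all $i\geq N$.

\begin{definition}[Streams and Look-Ups]
The \emph{stream} of a stable sequence $a$ is the term
\[
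\langle a_i\rangle_i\ =\ a_0:a_1:\cdots:a_{N-1}:\rep(a_N).
\]
Its \emph{look-up terms} are $a\{i,x\}=a_N$ for $i\geq N$, and for $i<N$
\[
a\{i,x\}\ =\ \sel(\fp^{N-1-i}x,a_{N-1},\ \ldots\
\sel(\fp x,a_{i+1},\sel(x,a_i,a_N))\ldots).
\]
\end{definition}

One instance of $E$ yields $\hd\langle a_i\rangle_i=a_0$, and two instances yield
$\tl\langle a_i\rangle_i=\langle a_{i+1}\rangle_i$. The term $a\{i,x\}$ is meant
to denote $a_{i+x}$. For every $i$ we have
\begin{equation}\label{eq:shift}
\fp Sx=x,\ \ \sel(Sx,a_i,a_N)=a_N\ \ \vdash\ \ a\{i,Sx\}=a\{i+1,x\}.
\end{equation}

\begin{example}
For $N=3$, the two hypotheses of~\eqref{eq:shift} turn
\[
a\{0,Sx\}=\sel(\fp\fp Sx,a_2,\sel(\fp Sx,a_1,\sel(Sx,a_0,a_3)))
\]
into $\sel(\fp x,a_2,\sel(x,a_1,a_3))=a\{1,x\}$. It is essential that the test on
$x$ is innermost. With the usual nesting of a case distinction, the instance
needed to shift $a\{i,x\}$ would contain all later entries, and it would be a
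different one for each $i$. Here it contains only $a_i$ and $a_N$.
\end{example}

Let $H_0$ consist of $\fp0=\omega$, $\fp\omega=\omega$, the equations for $\ok$,
and the equations $\sel(0,b,c)=b$ and $\sel(\omega,b,c)=c$ for $b,c\in Q$. Let
$H(x)$ consist of $H_0$, $\fp Sx=x$, and $\sel(Sx,b,c)=c$ for $b,c\in Q$. These
are bounded sets of instances of $E$. For \emph{every} stable sequence $a$ of
tiles and every $i$,
\begin{equation}\label{eq:tiles}
H_0\vdash a\{i,0\}=a_i,\qquad H(x)\vdash a\{i,Sx\}=a\{i+1,x\}.
\end{equation}
The first statement follows by evaluating from the inside, and the second is a
case of~\eqref{eq:shift}.

\begin{definition}[Sliding Family]
A family of terms $u_{ij}(x,y)$, for $i,j\in\Nat$, is \emph{sliding} if it is
stable in each index and for all $i,j$
\[
H(x)\vdash u_{ij}(Sx,y)=u_{i+1,j}(x,y),\qquad
H(y)\vdash u_{ij}(0,Sy)=u_{i,j+1}(0,y).
\]
Its \emph{table} is the term $\langle\langle u_{ij}(0,0)\rangle_i\rangle_j$.
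\end{definition}

\begin{lemma}[Reading a Table]\label{lem:reading}
Let $u$ be a sliding family with table $V$. There are formulas $I_u(x)$ and
$J_u(y)$ with boundedly many connectives and quantifiers such that $\Ind(I_u)$,
$\Ind(J_u)$ and
\[
I_u(x)\land J_u(y)\ \impl\ \at(V,x,y)=u_{00}(x,y)
\]
have proofs with boundedly many lines.
\end{lemma}
\begin{proof}
Put $U_j(x,y)=\langle u_{ij}(x,y)\rangle_i$ and $U(y)=\langle U_j(0,y)\rangle_j$,
so that $V$ is $U(0)$. The set $H(x)$ rewrites all entries of $U_0(Sx,y)$, giving
$\langle u_{i+1,0}(x,y)\rangle_i$. Likewise $H(y)$ rewrites $U(Sy)$ to
$\langle U_{j+1}(0,y)\rangle_j$. Hence boundedly many instances yield
\begin{equation}\label{eq:slide}
U_0(Sx,y)=\tl(U_0(x,y)),\qquad U(Sy)=\tl(U(y)).
\end{equation}
Define
\[
I_u(x):\ \ \forall y\ \drop(x,U_0(0,y))=U_0(x,y),\qquad
J_u(y):\ \ \drop(y,V)=U(y).
\]
Both hold at $0$ by the first equation for $\drop$. Both are preserved by $S$, by
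the second equation for $\drop$ and~\eqref{eq:slide}. Finally, $J_u(y)$ gives
$\hd(\drop(y,V))=\hd(U(y))=U_0(0,y)$, and then $I_u(x)$ gives
\[
\at(V,x,y)=\hd(\drop(x,U_0(0,y)))=\hd(U_0(x,y))=u_{00}(x,y).\qedhere
\]
\end{proof}

We apply this lemma twice: to the tiling, and to the results of all its local
checks.

\begin{theorem}[Completeness]\label{thm:completeness}
If there is a stable tiling with seed $w$, then $F_{w,n}$ has an {\LKe}-proof with
$O(n)$ lines. The constant depends only on the tile system.
\end{theorem}
\begin{proof}
Let $\rho_j=(\tau(i,j))_i$ be the rows and $\kappa_i=(\tau(i,j))_j$ the columns of
$\tau$. For each $i$, the sequence of terms $b^i=(\rho_j\{i,x\})_j$ is stable.
Define
\[
z_{ij}(x,y)=b^i\{j,y\},\qquad o_{ij}=\ok(z_{ij},z_{i+1,j},z_{i,j+1}).
\]

\textbf{The families are sliding.} Both are stable in each index.
Applying~\eqref{eq:tiles} to the inner look-ups gives
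\[
H(x)\vdash z_{ij}(Sx,y)=z_{i+1,j}(x,y),\qquad
H_0\vdash z_{ij}(0,y)=\kappa_i\{j,y\},
\]
and the second statement holds with any term in place of $y$.
Applying~\eqref{eq:tiles} to $\kappa_i$ now gives
\[
H(y)\vdash z_{ij}(0,Sy)=z_{i,j+1}(0,y),\qquad H_0\vdash z_{ij}(0,0)=\tau(i,j).
\]
So $z$ is sliding, and therefore $o$ is sliding too.

\textbf{Their tables.} The set $H_0$ rewrites the table of $z$ to
$v=\langle\langle\tau(i,j)\rangle_i\rangle_j$. Since $\tau$ is a tiling, $H_0$
rewrites every $o_{ij}(0,0)$ to $0$. The two further instances
\[
0:\rep(0)=\rep(0),\qquad \rep(0):\rep(\rep(0))=\rep(\rep(0))
\]
then turn the table of $o$ into $\rep(\rep(0))$. Boundedly many instances yield
$\at(\rep(\rep(0)),x,y)=0$, by the third equation for $\drop$ and
$\hd(\rep(t))=\hd(t:\rep(t))=t$.

Let $I=I_z\land I_o$ and $J=J_z\land J_o$. By Lemma~\ref{lem:reading} we can prove
in boundedly many lines $\Ind(I)$, $\Ind(J)$ and
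\begin{equation}\label{eq:read}
I(x)\land J(y)\ \impl\ \at(v,x,y)=z_{00}(x,y)\ \land\ o_{00}(x,y)=0.
\end{equation}

\textbf{The local check.} We have $z_{00}(Sx,y)=z_{10}(x,y)$ by $H(x)$. We also
have $z_{00}(x,Sy)=z_{01}(x,y)$, by the two instances in~\eqref{eq:shift} for the
single sequence $b^0$. Assume $I(x)$ and $J(y)$. Then also $I(Sx)$ and $J(Sy)$, so
three uses of~\eqref{eq:read} give
\begin{equation}\label{eq:check}
\chk(v,x,y)=\ok(z_{00}(x,y),z_{10}(x,y),z_{01}(x,y))=o_{00}(x,y)=0.
\end{equation}

\textbf{Summing up.} Define
\begin{align*}
I'(x):&\quad I(x)\land\forall y\,(J(y)\impl\row(v,x,y)=0),\\
J'(y):&\quad J(y)\land\rect(v,T_n,y)=0.
\end{align*}
By~\eqref{eq:check} and the equations for $\row$ and $+$, the formula $\Ind(I')$
has a proof with boundedly many lines. Lemma~\ref{lem:induction} gives $I'(T_n)$
in $O(n)$ lines. From $I'(T_n)$ and the equations for $\rect$ we obtain $\Ind(J')$
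in boundedly many lines. A second use of Lemma~\ref{lem:induction} gives
$\rect(v,T_n,T_n)=0$. As $N>l$, the term $v$ has the form
$(w_1:\cdots:w_l:u):u'$. Two $\exists$-inferences and boundedly many
$\lor$-inferences conclude the proof.
\end{proof}

\subsection{From Sequent Calculus to Tilings}

For the converse we only use that a provable sentence is true in one particular
model. At the same time we reduce the signature to a binary symbol $\cdot$ and a
constant $\mathsf{c}$. Let $f_1,\ldots,f_r$ be the function symbols and constants
of the tiling sentences, and put $[f_1]=\mathsf{c}\cdot\mathsf{c}$ and
$[f_{j+1}]=\mathsf{c}\cdot[f_j]$. The translation ${}^*$ fixes variables and is
defined on other terms by
\[
f(t_1,\ldots,t_a)^*=(\cdots([f]\cdot t_1^*)\cdots)\cdot t_a^*.
\]
It commutes with substitution, so it maps proofs to proofs line by line. For a
fixed tile system it increases size only by a constant factor.

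\begin{theorem}[Soundness]\label{thm:soundness}
If $F_{w,n}^*$ is valid, then there is a $2_n$-tiling with seed $w$.
\end{theorem}
\begin{proof}
We define a model of $E$ on $D=\Nat\cup\{\omega\}$. The tiles are distinct
positive integers. The symbols $0$, $S$, $+$ have their usual meaning and
$\fe(x,y)=2^x+y$, with value $\omega$ whenever an argument is $\omega$. Put
$\fp(i+1)=i$ and $\fp0=\fp\omega=\omega$. Let $\sel(x,y,z)$ be $y$ if $x=0$ and
$z$ otherwise. Let $\ok$ be $0$ on $R$ and $1$ elsewhere. Choose an abelian group
operation $\oplus$ on $D$ and put $\fm(x,y,z)=x\ominus y\oplus z$.

Let $\rep$ be an injection whose range has an infinite complement. Put
$x:\rep(x)=\rep(x)$, and map all other pairs injectively into that complement.
Then $:$ is injective, and we let $\hd$ and $\tl$ extend its projections. For
$i\in\Nat$ define $\drop(i,v)$, $\row(v,i,y)$ and $\rect(v,x,i)$ by their
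recursion equations, and put
\[
\drop(\omega,v)=\rep(\hd(v)),\qquad \row(v,\omega,y)=\rect(v,x,\omega)=\omega.
\]
As $\hd(\rep(y))=y$ and $\tl(\rep(y))=\rep(y)$, all equations of $E$ hold, also at
$\omega$. The term $T_n$ has value $2_n$.

Next we interpret $\cdot$ and $\mathsf{c}$. For a constant $f$ let $[f]$ denote
its value; these values are distinct. Choose further distinct elements
$\mathsf{c}$ and $[f,d_1,\ldots,d_i]$, for all $f$, all $i$ smaller than the arity
of $f$ and all $d_1,\ldots,d_i\in D$. Put $\mathsf{c}\cdot\mathsf{c}=[f_1]$ and
$\mathsf{c}\cdot[f_j]=[f_{j+1}]$. Let $[f,\bar{d}]\cdot d$ be $f(\bar{d},d)$ if
this completes the arguments of $f$, and $[f,\bar{d},d]$ otherwise. The remaining
products are arbitrary. Then $t^*$ and $t$ always have the same value.

So $F_{w,n}$ is true in the model. Hence there is an element
$v=(w_1:\cdots:w_l:u):u'$ with $\rect(v,2_n,2_n)=0$, which means that
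$\chk(v,i,j)=0$ for all $i,j<2_n$. Let $\tau(i,j)$ be $\at(v,i,j)$ if this is a
tile, and any tile otherwise. Then $\tau$ is a $2_n$-tiling with seed $w$.
\end{proof}

\subsection{The Lower Bound}

By a \emph{proof system} we mean a relation ``$\pi$ is a proof of $F$'' between
strings and sentences that is decidable in elementary time and holds only for
valid $F$. The calculus {\LKe} is one. We finish with a diagonal argument in the
manner of Parikh~\cite{Par71}.

\begin{theorem}[Lower Bound]\label{thm:lower}
For every proof system there are equational sentences $G_n$ of size $O(n)$, with
one binary function symbol and one constant, such that for all large $n$:
\begin{enumerate}
\item $G_n$ has an {\LKe}-proof with $O(n)$ lines;
\item $G_n$ has no proof of size at most $2_n$ in the given system.
\end{enumerate}
In particular, the size of the smallest {\LKe}-proof of a sentence $F$ is not
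bounded by an elementary function of $|F|$ and the least number of lines in an
{\LKe}-proof of $F$.
\end{theorem}
\begin{proof}
Consider the following machine $\mathcal{D}$. Its input $x$ codes a machine
$\mathcal{M}$ and, in unary, a number $n$. It computes the tile system of
$\mathcal{M}$, the seed $\hat{x}$ and the sentence $F^*_{\hat{x},2n}$ for this
tile system. It then runs through all strings of length at most $2_n$. It rejects
if one of them is a proof of that sentence, and accepts otherwise.

Let $x_n$ code $\mathcal{D}$ itself and $n$, and let $G_n$ be the sentence
computed on input $x_n$. The tile system does not depend on $n$, so $|G_n|=O(n)$.
The running time $t_n$ of $\mathcal{D}$ on $x_n$ is elementary in $2_n$. Hence
$3t_n<2_{2n}$ for all large $n$.

Suppose that $\mathcal{D}$ rejects $x_n$ for such an $n$. Then $G_n$ has a proof,
so it is valid, and Theorem~\ref{thm:soundness} gives a $2_{2n}$-tiling with seed
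$\hat{x}_n$. This contradicts Lemma~\ref{lem:machines}. So $\mathcal{D}$ accepts,
which is claim~2. By Lemma~\ref{lem:machines} there is then a stable tiling with
seed $\hat{x}_n$, and claim~1 follows from Theorem~\ref{thm:completeness} and the
translation~${}^*$.
\end{proof}

\section{Cut-Elimination}\label{sec:cutelim}

We now show that a tower of height $O(k)$ suffices for every equational sentence.
We first bound the number of expansions in a cut-free proof, without regard to the
size of terms, and then replace the terms by small ones. Fix an equational
sentence $F$.

\subsection{Expansion Proofs}

We use a flat variant of the expansion proofs with cut of~\cite{AHW19}. Each
quantifier is expanded on its own, and validity is taken modulo equality. A
\emph{partial instance} of $F$ arises from one of its disjuncts by removing an
initial segment of the quantifiers and substituting terms for their variables.

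\begin{definition}[Expansion Proofs]
An \emph{$\exists$-expansion} is a formula $A[t/x]\impl\exists x\,A$, and a
\emph{$\forall$-expansion} with eigenvariable $\alpha$ is a formula
$\exists x\,A\impl A[\alpha/x]$. In both cases $\exists x\,A$ is the \emph{cut
formula}. An \emph{expansion proof} $\calP=(\calC,\calE)$ consists of a finite set
$\calC$ of expansions and a finite set $\calE$ of partial instances of $F$ such
that:
\begin{enumerate}
\item \emph{(validity)} The formula
$\mathsf{Dp}(\calP)=\bigwedge\calC\impl\bigvee\calE$ is valid in quantifier-free
logic with equality, when each maximal quantified subformula $\exists x\,B$ is
read as a propositional letter and $\forall x\,\dual{B}$ as its negation.
\item \emph{(acyclicity)} The $\forall$-expansions have distinct eigenvariables.
They can be listed so that no eigenvariable is free in the cut formula of its own
or of an earlier $\forall$-expansion.
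\end{enumerate}
The \emph{weight} of $\calP$ is the number of elements of $\calC$ and $\calE$. The
\emph{rank} of a formula is its quantifier depth.
\end{definition}

Validity in this sense is preserved by substituting terms for free variables, and
by giving a letter a truth value.

\begin{lemma}\label{lem:extract}
If $F$ has an {\LKe}-proof with $k$ lines, then it has an expansion proof with at
most $k$ expansions and of weight at most $k+|F|$.
\end{lemma}
\begin{proof}
Rename the eigenvariables so that they are distinct and each occurs only above its
own inference. Take one $\exists$-expansion for each $\exists$-inference, and the
$\forall$-expansion $\exists x\,\dual{A}\impl\dual{A}[\alpha/x]$ for each
inference of $\forall x\,A$. Let $\calE$ consist of the disjuncts of $F$. The
initial sequents are valid in the above sense, and every inference is
propositionally sound given the expansions. For acyclicity, list lower inferences
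before higher ones.
\end{proof}

\subsection{Cut-Reduction Steps}

\begin{definition}[Cut-Reduction Steps]
Let $\calP$ be an expansion proof, with a fixed list of its $\forall$-expansions.
Let $r\geq1$ be at least the rank of every cut formula. The steps of rank $r$ are
the following, and we always apply the first one possible.

\smallskip\noindent
\textbf{End Step.} Some $\exists x\,A\in\calE$ has rank at least $r$. Delete it
and all expansions with this cut formula. For each deleted $\exists$-expansion
$A[t/x]\impl\exists x\,A$, add $A[t/x]$ to $\calE$.

\smallskip\noindent
\textbf{Weakening Step.} Some cut formula of rank $r$ has no $\forall$-expansion.
Delete its expansions.

\smallskip\noindent
\textbf{Quantifier Step.} Among the cut formulas of rank $r$, let $\exists x\,A$
be the one whose first $\forall$-expansion is latest in the list. Let
$\alpha_1,\ldots,\alpha_q$ be its eigenvariables, in the order of the list, and
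$t_1,\ldots,t_p$ the terms of its $\exists$-expansions. Let $\calR$ be $\calP$
without these expansions. The \emph{dependent} variables form the least set that
contains $\alpha_1,\ldots,\alpha_q$, and contains an eigenvariable whenever a
dependent variable is free in its cut formula. The substitution $\theta_i$ sends
$\alpha_1,\ldots,\alpha_q$ to $t_i$ and renames the other dependent variables to
fresh ones. The result is the componentwise union
\[
\calR\cup\calR\theta_1\cup\cdots\cup\calR\theta_p.
\]
\end{definition}

The last step is the quantifier step of~\cite{AHW19}. As there, only the dependent
eigenvariables are renamed, and the other $\forall$-expansions are shared by all
copies. The count below follows that for the first
$\varepsilon$-theorem~\cite{HB39,MZ06}.

\begin{lemma}[Soundness of Cut-Reduction]\label{lem:reduction}
Each step yields an expansion proof. End steps and weakening steps do not increase
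the weight. A quantifier step at most squares the weight, removes one cut formula
of rank $r$, and creates no new one of that rank.
\end{lemma}
\begin{proof}
A letter of rank at least $r$ occurs in $\mathsf{Dp}(\calP)$ only as a member of
$\calE$ or as the cut formula of an expansion. An end step gives such a letter the
value false, and a weakening step gives it the value true. The claims about these
steps follow.

Consider a quantifier step. By acyclicity, no dependent variable is listed before
$\alpha_1$. Every cut formula of rank $r$ has a $\forall$-expansion listed no
later than $\alpha_1$, so no dependent variable is free in it. Thus the $\theta_i$
fix all cut formulas of rank $r$, including $\exists x\,A$. If $\calP$ has weight
$n$, then $p+1\leq n$, so the result has weight at most $n^2$.

\textbf{Validity.} Giving $\exists x\,A$ the values false and true, respectively,
shows that
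\[
\mathsf{Dp}(\calR)\lor\bigvee_{i=1}^pA[t_i/x]\qquad\mbox{and}\qquad
\bigwedge_{j=1}^qA[\alpha_j/x]\impl\mathsf{Dp}(\calR)
\]
are valid. Applying $\theta_i$ to the second formula shows that
$A[t_i/x]\impl\mathsf{Dp}(\calR\theta_i)$ is valid. Hence
$\mathsf{Dp}(\calR)\lor\bigvee_i\mathsf{Dp}(\calR\theta_i)$ is valid, which is the
validity condition for the union.

\textbf{Acyclicity.} A $\forall$-expansion whose eigenvariable is not dependent is
fixed by every $\theta_i$. List the $\forall$-expansions of $\calR$ first and then
the renamed ones, copy by copy, always in the old order. The cut formulas of
$\calR$ contain no fresh variable. The cut formula of a renamed expansion contains
only fresh variables that are listed earlier in the same copy.
\end{proof}

\begin{theorem}[Number of Instances]\label{thm:instances}
If $F$ has an {\LKe}-proof with $k$ lines, then some disjunction of at most
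$2_{3k}(k+|F|)$ instances of the literals of $F$ is valid.
\end{theorem}
\begin{proof}
Start with the expansion proof of Lemma~\ref{lem:extract}. Its cut formulas have
at most $k$ different ranks, and no step introduces a new rank. Let $r$ be the
greatest, and let $n$ be the weight. After finitely many end steps all members of
$\calE$ have rank less than $r$, and the other steps preserve this. At most $n$
further steps remove all cut formulas of rank $r$. The weight is then at most
$n^{2^n}\leq2_3(n)$. After at most $k$ such rounds no expansion is left. End steps
of rank $1$ finally delete the quantified members of $\calE$.
\end{proof}

\subsection{Small Terms}

The next lemma is essentially the small solution property of rigid
$E$-unification, due to Gallier, Narendran, Plaisted and Snyder~\cite{GNPS90}. We
include a proof of the form that we need. Variables and constants have depth $0$.

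\begin{lemma}\label{lem:small}
Let the finite set $H$ of equations and the equation $s=t$ contain together at
most $M$ distinct subterms and at most $v$ variables. If
$H\theta\vdash s\theta=t\theta$ for some $\theta$, then $H\mu\vdash s\mu=t\mu$ for
some $\mu$ whose terms have depth at most $vM$.
\end{lemma}
\begin{proof}
By induction on $v$. We may assume that $\theta$ is ground, over a finite
signature. Well-order the ground terms by their number of nodes and then
lexicographically. This order is compatible with contexts.

Consider all $(H',s',t',\theta')$ such that $H',s',t'$ have at most $M$ distinct
subterms and no new variables, the equations of $H'$ and $s=s'$ and $t=t'$ are
rigid consequences of $H$, and $\theta'$ is ground with
$H'\theta'\vdash s'\theta'=t'\theta'$. Call $s'$, $t'$ and the sides of the
equations of $H'$ the \emph{main terms}. Choose the tuple so that the multiset of
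the $\theta'$-instances of its main terms is minimal. It suffices to find $\mu$
for $H',s',t'$.

Suppose first that two distinct subterms have the same $\theta'$-instance. Their
most general unifier $\mu_1$ eliminates a variable, and $\theta'$ factors through
it. Every subterm of the $\mu_1$-instance of a main term is the $\mu_1$-instance
of an old subterm. So there are still at most $M$ subterms, and the terms of
$\mu_1$ have depth at most $M$. Compose $\mu_1$ with the substitution given by the
induction hypothesis.

Suppose now that $\theta'$ is injective on subterms. By minimality $H'$ has no
equation $l=l$, so we can orient each equation $l=r$ with $l\theta'>r\theta'$. We
claim that $l\theta'$ does not occur in $u\theta'$, when $u$ is $s'$, $t'$ or a
side of another equation. Otherwise, by injectivity, one of two cases holds.
\begin{itemize}
\item The term $l$ occurs in $u$. Replace $l$ by $r$ everywhere outside the
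equation $l=r$. Each resulting subterm is $l$ or the image of an old subterm under
this replacement. As $l$ and $r$ have the same image, there are still at most $M$
subterms.
\item The term $l\theta'$ is a proper subterm of $x\theta'$ for a variable $x$ of
$u$. Then $x$ occurs in neither $l$ nor $r$. Change $x\theta'$ by replacing this
subterm with $r\theta'$.
\end{itemize}
In both cases the instance of $l=r$ stays the same, and the other instances are
only rewritten with it. We obtain an admissible tuple with a smaller multiset, a
contradiction.

By the claim, the terminating ground rules $l\theta'\to r\theta'$ have no
overlaps, so they are confluent. Moreover $s'\theta'$ and $t'\theta'$ are normal
forms. Hence they coincide, and $s'$ is $t'$ by injectivity. The identity
substitution will do.
\end{proof}

\begin{theorem}[Upper Bound]\label{thm:upper}
There is a constant $c$ such that every equational sentence $F$ with an
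{\LKe}-proof of $k$ lines has an {\LKe}-proof of size at most $2_{ck}(|F|)$.
\end{theorem}
\begin{proof}
Take the valid disjunction of Theorem~\ref{thm:instances}. Evaluate it in the term
algebra modulo the congruence generated by the equations that occur negated in it.
Some unnegated equation is true there, so it is a rigid consequence of those
equations.

Replace the instances by variable-disjoint copies of the literals of $F$ they come
from. These have at most $M=|F|\cdot2_{3k}(k+|F|)$ distinct subterms. By
Lemma~\ref{lem:small} the rigid consequence also holds for a substitution of depth
at most $M^2$. We may assume that it uses only function symbols of $F$, by
replacing all subterms with any other head symbol by one variable. The resulting
instances have size elementary in $M$. Congruence closure on their subterms gives
a proof of their disjunction whose size is again elementary in $M$. From it, $F$
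follows by $\exists$- and $\lor$-inferences.
\end{proof}

\begin{remark}[On Optimality]
By Theorems~\ref{thm:lower} and~\ref{thm:upper}, the least height of a tower that
bounds proof size for equational sentences is $\Theta(k)$. They also show that the
sentences $G_n$ constructed against {\LKe} need $\Omega(n)$ lines. Thus the bound
in Theorem~\ref{thm:completeness} is optimal up to a constant factor.
\end{remark}

\section{Conclusion}

With the Leibniz schema, the detour through cut-free proofs gives essentially the
best possible size bound for equational sentences, even though the target proof
may use cuts. The reason is that lines pay only for expansions. A bounded number
of expansions can act on an arbitrarily large table, so a proof with few lines can
carry a computation that no small proof replaces.

Two questions remain. The first is that of Kraj\'\i\v{c}ek and Pudl\'ak for {\LK}
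without the schema. Lemma~\ref{lem:validity} replaces equals by equals at
arbitrary depth in one step, and we know of no substitute for it there. The second
is whether Theorem~\ref{thm:upper}, or any computable bound, holds for all
sentences with equality. By~\cite{DV96} such a bound cannot be obtained by keeping
the number of instances and shrinking the terms, so a proof would have to trade
large terms for additional expansions.

\end{document}
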